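\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{rmk*}{Remark}

\newcommand{\GF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\mf}{\mathfrak}
\newcommand{\cat}{\hat{\mathcal{C}}}
\newcommand{\rhobar}{\bar{\rho}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\M}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\diag}{diag}

\title[A short solution of the inverse deformation problem]{A short solution of
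the inverse problem for universal deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dorobisz's theorem that a complete noetherian local ring
$R$ with finite residue field $k$ is the universal deformation ring of the
reduction map $\SL_n(R)\to\GL_n(k)$, $n\geq2$, except for exactly four pairs
$(n,k)$. Universality is proved by linear algebra in one commutative algebra of
rank $n$. The argument needs no cohomology and no induction over artinian rings,
and it applies to abstract homomorphisms over arbitrary local rings.
\end{abstract}

\maketitle

\section{Introduction}

Which complete noetherian local rings with finite residue field occur as universal
deformation rings of representations of profinite groups? This question of Bleher,
Chinburg and de Smit \cite{BCdS} was settled by Dorobisz \cite{Do} and,
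independently, by Eardley and Manoharmayum \cite{EM}: all of them occur. The
purpose of this paper is to give a simpler proof of the sharp form of the answer,
which is due to Dorobisz. Put
\[\EE:=\{(2,\GF_2),\ (2,\GF_3),\ (2,\GF_5),\ (3,\GF_2)\}.\]

\begin{thm}\label{IntrThm}
Suppose that $R$ is a complete noetherian local ring, that its residue field $k$
is finite and that $n\geq2$. The reduction map $\rhobar:\SL_n(R)\to\GL_n(k)$ has
universal deformation ring $R$ if and only if $(n,k)\notin\EE$.
\end{thm}

The idea is as follows. Let $\rho$ be a lift of $\rhobar$ to a ring $S$. The
transvections fixing a given hyperplane form an abelian group, so their images
under $\rho$ generate a commutative $S$-algebra. This algebra has a cyclic vector
and is therefore free of rank $n$. Its automorphisms force its augmentation ideal
$J$ to have square zero; this is the central step, and the only one in which $\EE$
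plays a role. It follows that $JS^n$ is a hyperplane. The $n$ hyperplanes obtained
from the coordinate hyperplanes of $R^n$ give a basis of $S^n$, and in this basis,
suitably scaled, $\rho$ is induced by a ring homomorphism $R\to S$.

The argument does not use completeness, the noetherian property, finiteness of $k$
or continuity of $\rho$, so Theorem~\ref{MainThm} below is more general than the
``if'' part of Theorem~\ref{IntrThm}. We finish with the ``only if'' part, which
comes from four classical finite groups and a counting argument.

\begin{rmk*}
Three earlier approaches should be compared with ours. Dorobisz \cite{Do} argues
by induction over artinian rings, determining the entries of the error matrices at
each step, and gives further arguments for $n=3$ and $n=2$. Eardley and
Manoharmayum \cite{EM} identify the images of elementary matrices by their
centralizers, after a structure theorem that rests on the cohomology of
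$\SL_n(k)$. B\"ockle and Arias-de-Reyna \cite{BA} treat general reductive groups.
Their deduction is short, but its inputs include the representability of the
deformation functor, the vanishing of a first cohomology group and the
non-splitting of an extension. None of these inputs is needed here.

What is new here is Proposition~\ref{SquareZero} and its use to find the basis.
From \cite{Do} we borrow the plan of first making the images of elementary
matrices elementary, the way the ring homomorphism is then recovered
(Claim~\ref{ClaimRing}), the use of a unit $\lambda$ with $\bar\lambda^4\neq1$ when
$n=2$, and the explanation of the exceptions by lifts of $\SL_n(k)$ to
characteristic zero. Passing from groups of transvections to hyperplanes is a
classical device in the study of automorphisms of linear groups; see \cite{OM}.
\end{rmk*}

\section{Notation and conventions}

\subsection{Rings}
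Local rings are commutative. Each local ring $R$ comes with an identification of
its residue field $R/\mf m_R$ with a fixed field $k$, and a bar denotes reduction
to $k$. A \emph{morphism} $f:R\to S$ is a ring homomorphism with
$\overline{f(r)}=\bar r$ for all $r$. The set of morphisms is written $h_R(S)$.
For finite $k$ we let $\cat$ be the category of complete noetherian local rings
with residue field $k$. Morphisms in $\cat$ are local, hence continuous.

\subsection{Matrices}
We write $e_1,\ldots,e_n$ for the standard column vectors, $u_b$ for the $b$-th
coordinate of a vector $u$, and $I$ for the identity matrix. Commutators are
$[g,h]=ghg^{-1}h^{-1}$.

\subsection{Lifts and deformations}
Throughout, $n\geq2$, $R$ is a local ring, $G:=\SL_n(R)$ and $\rhobar(g):=\bar g$.
A \emph{lift} of $\rhobar$ to a local ring $S$ is a group homomorphism
$\rho:G\to\GL_n(S)$ that reduces to $\rhobar$. Two lifts are \emph{strictly
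equivalent} if they are conjugate by a matrix $K\in\GL_n(S)$ with $\bar K=I$.
Applying a morphism $f:R\to S$ to all matrix entries gives a lift $\rho_f$.

For $R,S\in\cat$, let $\Def(S)$ be the set of strict equivalence classes of
continuous lifts to $S$. Following Mazur \cite{Ma}, we call $R$ the
\emph{universal deformation ring} of $\rhobar$ if the functors $\Def$ and $h_R$ on
$\cat$ are isomorphic. Note that $f\mapsto[\rho_f]$ is a natural transformation
$h_R\to\Def$.

\section{Transvections in the special linear group}

For $a\neq b$ let $t_{ab}(r):=I+re_ae_b\T$ be the elementary matrix. Put
\[P_b:=\{u\in R^n\mid u_b=0\},\qquad T_b:=\{I+ue_b\T\mid u\in P_b\}.\]
The map $u\mapsto I+ue_b\T$ is an isomorphism from the additive group $P_b$ onto
$T_b$, and $T_b$ is the group of all elements of $G$ that fix $P_b$ pointwise.
Matrix multiplication gives the following rules.

\begin{enumerate}
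\item[(R1)] $[t_{ab}(r),t_{bc}(s)]=t_{ac}(rs)$ for distinct $a,b,c$.
\item[(R2)] If $g\in G$ has first row $\mu e_1\T$, then
$g(I+ue_1\T)g^{-1}=I+\mu^{-1}(gu)e_1\T$.
\item[(R3)] The $(a,a)$-entry of $t_{ab}(r)t_{ba}(-s)t_{ab}(r)$ is $1-rs$. If
$rs=1$, we call this product $w_{ab}(r)$. It acts as $\M{0}{r}{-1/r}{0}$ on
$e_a,e_b$ and fixes the other basis vectors. Hence $w_{ab}(r)w_{ab}(-1)$ acts as
$\diag(r,1/r)$ on $e_a,e_b$.
\end{enumerate}

We also recall a standard consequence of Gaussian elimination.

\begin{lem}\label{GenLemma}
The matrices $t_{ab}(r)$ generate $G$.
\end{lem}

\begin{proof}
The first column of $g\in G$ contains a unit. After adding the first row to the
second if necessary, it contains a unit below the first row. One more row
operation makes the $(1,1)$-entry equal to $1$. Clear the rest of the first row
and column, and use induction on $n$, starting from $\SL_1(R)=\{1\}$.
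\end{proof}

\section{Lifts of the natural representation}

\begin{ass}\label{Ass}
In this section $R$ and $S$ are arbitrary local rings with residue field $k$, and
$\rho:G\to\GL_n(S)$ is a lift of $\rhobar$.
\end{ass}

Let $A_b\subseteq M_n(S)$ be the commutative $S$-algebra generated by $\rho(T_b)$.
Let $J_b$ be the ideal of $A_b$ generated by the elements $\rho(t)-I$ with
$t\in T_b$, and put $H_b:=J_bS^n$. If $g\in G$ maps $P_b$ onto $P_c$, then
$gT_bg^{-1}=T_c$. Therefore
\begin{equation}\label{equivariance}
gP_b=P_c\quad\Longrightarrow\quad\rho(g)H_b=H_c.
\end{equation}

Renumbering the coordinates of $R^n$ and $S^n$ simultaneously turns lifts into
lifts, so it is enough to study $A:=A_1$ and $J:=J_1$. For $u\in P_1$ and
$j\geq2$ we write
\[x(u):=\rho(I+ue_1\T),\qquad N(u):=x(u)-I,\qquad x_j:=x(e_j),\qquad N_j:=N(e_j).\]
Thus $x(u+v)=x(u)x(v)$, and $N(u)e_1$ reduces to $\bar u$. If $g\in G$ has first
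row $\mu e_1\T$, then by (R2) conjugation by $\rho(g)$ is an $S$-algebra
automorphism $\sigma_g$ of $A$, given by
\begin{equation}\label{sigma}
\sigma_g(x(u))=x(\mu^{-1}gu).
\end{equation}

\subsection{Two observations}

\begin{lem}\label{UniqueLemma}
If $f,f'\in h_R(S)$ and $\rho_f$ is conjugate to $\rho_{f'}$, then $f=f'$.
\end{lem}

\begin{proof}
The trace of $\rho_f(t_{12}(r)t_{21}(1))$ is $n+f(r)$.
\end{proof}

\begin{lem}\label{BasisLemma}
The map $A\to S^n$, $y\mapsto ye_1$, is bijective, and $I,N_2,\ldots,N_n$ is an
$S$-basis of $A$.
\end{lem}

\begin{proof}
The vectors $e_1,N_2e_1,\ldots,N_ne_1$ reduce to the standard basis of $k^n$, so
they form a basis of $S^n$. In particular $Ae_1=S^n$. If $y\in A$ and $ye_1=0$,
then $yS^n=yAe_1=Aye_1=0$, so $y=0$.
\end{proof}

\subsection{The augmentation ideal}

\begin{prop}\label{SquareZero}
If $(n,k)\notin\EE$, then $J^2=0$.
\end{prop}

\begin{proof}
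Suppose first that $\mathbf{n\geq3}$. For $j\geq2$ put $Q_j:=P_1\cap P_j$, and let
$\phi_j(y)$ be the coefficient of $N_j$ in $y\in A$. Fix $j$, take $v\in Q_j$ and
let $g:=I+ve_j\T$. By \eqref{sigma}, $\sigma_g$ fixes $x(u)$ for all $u\in Q_j$
and sends $x_j$ to $x_jx(v)$. Checking on the basis of $A$, we obtain
\begin{equation}\label{key}
\sigma_g(y)-y=\phi_j(y)\,x_jN(v)\qquad\text{for all }y\in A.
\end{equation}
Substitute $y=x(u)x_j$ with $u\in Q_j$ and cancel the unit $x_j$. With
$\chi(u):=\phi_j(x(u)x_j)\in S$ this gives
\begin{equation}\label{eigen}
x(u)N(v)=\chi(u)N(v)\qquad\text{for all }u,v\in Q_j.
\end{equation}

Choose $i\neq1,j$. Since $N_i$ belongs to a basis, \eqref{eigen} with $v=e_i$
shows that $\chi$ is a homomorphism $Q_j\to S^\times$. Any $h\in\GL(Q_j)$ extends
to an element $\tilde h\in G$ that fixes $e_1$ and multiplies $e_j$ by
$(\det h)^{-1}$. Applying $\sigma_{\tilde h}$ to \eqref{eigen} with $v=h^{-1}e_i$
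shows that $\chi(hu)=\chi(u)$. So $\chi$ is trivial on all differences $hu-u$.
These differences generate $Q_j\cong R^{n-2}$: use elementary matrices $h$ if
$n\geq4$, and a scalar $h$ with $\bar h\neq0,1$ if $k\neq\GF_2$. Hence $\chi=1$,
that is,
\begin{equation}\label{partial}
N(u)N(v)=0\qquad\text{for all }j\geq2\text{ and }u,v\in Q_j.
\end{equation}

If $u\in Q_j$ and $y\in A$, then \eqref{key} and \eqref{partial} give
$\sigma_g(N(u)y)-N(u)y=N(u)\phi_j(y)x_jN(v)=0$. Taking $v=e_i$ and using
\eqref{key} again, we see that $\phi_j$ vanishes on $N(u)A$.

The ideal $J$ is generated by the elements $N(re_a)$ with $r\in R$, $a\geq2$.
Consider a product $y=N(re_a)N(se_b)$ of two of them. If $a=b$, it is zero by
\eqref{partial}. If $a\neq b$, each $Q_j$ contains $re_a$ or $se_b$, so
$\phi_j(y)=0$ for all $j$ and $y$ is a scalar. But $yN_a=0$ by \eqref{partial}, so
again $y=0$.

\smallskip

Now let $\mathbf{n=2}$. As $k\neq\GF_2,\GF_3,\GF_5$, there is $\lambda\in R^\times$
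with $\bar\lambda^4\neq1$. Let $\sigma:=\sigma_g$ for
$g=\diag(\lambda^{-1},\lambda)$, so that $\sigma(x(u))=x(\lambda^2u)$. Write
$\sigma(N_2)=\alpha I+\beta N_2$. Applying both sides to $e_1$ and reducing, we
find $\bar\beta=\bar\lambda^2$, so $\beta$ and $\beta^2-1$ are units. The element
\[E:=\sigma(N_2)-N_2=\alpha I+(\beta-1)N_2\]
satisfies $\sigma(E)=\beta E$, and $I,E$ is a basis of $A$. Write $E^2=cI+dE$.
Applying $\sigma$ gives $\beta^2c=c$ and $\beta^2d=\beta d$, whence $E^2=0$. So
$SE$ is an ideal of square zero, and it contains $\sigma(y)-y$ for every $y\in A$.
In particular it contains $\sigma(x(u))-x(u)=x(u)N((\lambda^2-1)u)$ for every
$u\in P_1$. Since $x(u)$ and $\lambda^2-1$ are units, $J\subseteq SE$.
\end{proof}

\subsection{Main result}

\begin{thm}\label{MainThm}
Under Assumption~\ref{Ass}, if $(n,k)\notin\EE$, then $\rho$ is strictly
equivalent to $\rho_f$ for a unique morphism $f:R\to S$.
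\end{thm}

\begin{proof}
Uniqueness is Lemma~\ref{UniqueLemma}. We construct $f$ in three steps.

\begin{claim}\label{ClaimBasis}
After replacing $\rho$ by a strictly equivalent lift, we have
$H_b=\{z\in S^n\mid z_b=0\}$ for every $b$.
\end{claim}

\begin{proof}
If $sI\in J$, then $sN_2\in J^2=0$, so $s=0$. By Lemma~\ref{BasisLemma} it follows
that $J$ has basis $N_2,\ldots,N_n$, and that $H_1=JAe_1=Je_1$ has basis
$N_2e_1,\ldots,N_ne_1$. Thus $H_1$ is the kernel of a linear form that reduces to
$e_1\T$. Likewise each $H_b$ is the kernel of a form $\ell_b$ that reduces to
$e_b\T$. The matrix $K$ with rows $\ell_1,\ldots,\ell_n$ satisfies $\bar K=I$.
Replacing $\rho$ by $K\rho K^{-1}$ replaces $H_b$ by $KH_b=\{z\mid z_b=0\}$.
\end{proof}

\begin{claim}\label{ClaimElem}
For $a\neq b$ there is a map $f_{ab}:R\to S$ with
$\rho(t_{ab}(r))=t_{ab}(f_{ab}(r))$.
\end{claim}

\begin{proof}
The matrix $Y:=\rho(t_{ab}(r))-I$ lies in $J_b$. It kills $H_b$ because $J_b^2=0$,
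so its only possibly non-zero column is $Ye_b$, which lies in $H_b$. For
$c\neq a,b$ we have $e_b\in H_c$ and $t_{ab}(r)P_c=P_c$, so $Ye_b\in H_c$ by
\eqref{equivariance}. Hence $Ye_b\in\bigcap_{c\neq a}H_c=Se_a$.
\end{proof}

Each $f_{ab}$ is additive and satisfies $\overline{f_{ab}(r)}=\bar r$. Conjugating
$\rho$ by $\diag(1,f_{12}(1),\ldots,f_{1n}(1))$ is a strict equivalence that
preserves both claims and makes $f_{1b}(1)=1$ for all $b\geq2$.

\begin{claim}\label{ClaimRing}
All the $f_{ab}$ are equal to a single morphism $f:R\to S$.
\end{claim}

\begin{proof}
Fix $b\geq2$ and put $f:=f_{1b}$, $w:=w_{1b}$. For $r\in R^\times$ the matrix
$w(r)$ maps $P_b$ onto $P_1$. Since $e_1\in H_b$, it follows from
\eqref{equivariance} that the $(1,1)$-entry of $\rho(w(r))$ is zero. By (R3) this
says that
\begin{equation}\label{inverse}
f(r)f_{b1}(r^{-1})=1,\qquad\text{and hence}\qquad\rho(w(r))=w(f(r)).
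\end{equation}
So $\rho$ sends the diagonal matrix $w(r)w(-1)$, with $(1,1)$-entry $r$, to the
diagonal matrix $w(f(r))w(-1)$, with $(1,1)$-entry $f(r)$. Therefore $f$ is
multiplicative on $R^\times$, and \eqref{inverse} shows that $f_{b1}=f$ on
$R^\times$. The units generate $R$ additively, as a non-unit $r$ equals $(1+r)-1$.
Thus $f_{1b}$ is a morphism and $f_{b1}=f_{1b}$.

Finally, for distinct $b,c\geq2$, rule (R1) gives $f_{bc}(rs)=f_{b1}(r)f_{1c}(s)$.
Putting $s=1$ and then $r=1$, we get $f_{b1}=f_{bc}=f_{1c}$.
\end{proof}

Now $\rho$ and $\rho_f$ agree on the elementary matrices, so $\rho=\rho_f$ by
Lemma~\ref{GenLemma}.
\end{proof}

\begin{cor}\label{IfCor}
If $R\in\cat$ and $(n,k)\notin\EE$, then $f\mapsto[\rho_f]$ is an isomorphism
$h_R\to\Def$. In particular, every object of $\cat$ is a universal deformation
ring.
\end{cor}

\section{The exceptional cases}

In this section $(n,k)\in\EE$, so that $k=\GF_p$. Let $\OO:=\ZZ_p$ for $p=2,3$ and
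$\OO:=\ZZ_5[\sqrt5]$ for $p=5$, and let $F$ be the fraction field of $\OO$. We use
two classical facts.

\begin{enumerate}[(a)]
\item Hamilton's quaternions of norm $1$ contain the binary tetrahedral group, of
order $24$, with coordinates in $\QQ$, and the binary icosahedral group, of order
$120$, with coordinates in $\QQ(\sqrt5)$. Their quotients by $\{\pm1\}$ are the
alternating groups of degrees $4$ and $5$ (see \cite[Chapter 3]{CS}).
\item Klein's simple group of order $168$ embeds in $\GL_3(\QQ(\sqrt{-7}))$ (see
\cite[\S1]{El}).
\end{enumerate}

\begin{lem}\label{LiftLemma}
The inclusion $\SL_n(k)\subseteq\GL_n(k)$ lifts to a homomorphism
$\SL_n(k)\to\GL_n(\OO)$.
\end{lem}

\begin{proof}
We first give a subgroup $\Gamma\leq\GL_n(F)$ that has the same order as
$\SL_n(k)$ and has no non-trivial normal $p$-subgroup. For $(2,\GF_2)$ take the
symmetric group of degree $3$, acting on the triples with sum zero. For
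$(3,\GF_2)$ take the group in (b), noting that $-7$ is a square in $\QQ_2$. For
$(2,\GF_3)$ and $(2,\GF_5)$ choose $\alpha,\beta\in\OO$ with $\alpha^2+\beta^2=-1$,
for instance $(\sqrt{-2},1)$ and $(\sqrt{-1},0)$ respectively. The matrices
$\M{0}{1}{-1}{0}$ and $\M{\alpha}{\beta}{\beta}{-\alpha}$ anticommute and have
square $-I$, so they identify Hamilton's quaternions over $F$ with $M_2(F)$, and
the norm with the determinant. Hence we may take for $\Gamma\leq\SL_2(F)$ the
respective group in (a).

The group $\Gamma$ preserves the lattice $\sum_{\gamma\in\Gamma}\gamma\OO^n$, so
after a conjugation it lies in $\GL_n(\OO)$. The kernel of
$\GL_n(\OO)\to\GL_n(k)$ is a pro-$p$ group, so reduction is injective on $\Gamma$.
The image lies in $\SL_n(k)$, since $\GL_n(\GF_2)=\SL_n(\GF_2)$ and
$\Gamma\leq\SL_2(F)$ for odd $p$. By comparing orders we see that reduction is an
isomorphism $\Gamma\to\SL_n(k)$. Its inverse is the required lift.
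\end{proof}

\begin{prop}\label{OnlyIfProp}
If $(n,k)\in\EE$ and $R\in\cat$, then $R$ is not the universal deformation ring of
$\rhobar$.
\end{prop}

\begin{proof}
Let $S:=\OO/p^2\OO$, a finite ring in which $p\neq0$. Lemma~\ref{LiftLemma} gives
a continuous lift $\rho_0:G\to\GL_n(S)$ that factors through $\SL_n(\GF_p)$, so
$\rho_0(t_{12}(1))^p=I$. On the other hand, $\rho_f(t_{12}(1))^p=t_{12}(p)\neq I$
for every $f\in h_R(S)$. So the map $h_R(S)\to\Def(S)$, which is injective by
Lemma~\ref{UniqueLemma}, is not surjective. The set $h_R(S)$ is finite, because if
$\mf m_S^l=0$ then every morphism factors through the finite ring $R/\mf m_R^l$.
Hence there is no bijection between $h_R(S)$ and $\Def(S)$.
\end{proof}

Corollary~\ref{IfCor} and Proposition~\ref{OnlyIfProp} together prove
Theorem~\ref{IntrThm}.

\end{document}
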